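# Optimal Fluctuation Relations for Micromagnetics with Spin Torque

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Wu and Xing showed that a micromagnet driven by spin torque pumps entropy, and that work and pumped entropy obey a joint fluctuation theorem. We embed that theorem in a continuous family, valid for any number of interacting spins. We then find all Jarzynski-type inequalities that hold for every protocol and involve heat, system entropy, pumped entropy and the phase-space contraction due to damping. Their exponents fill an explicit four-dimensional convex body, of which the known equality is one vertex. Another part of its boundary bounds the work distribution without reference to the spin current, with a tail exponent that is optimal at low temperature. We also sharpen the second law to an inequality that is attained at every temperature. It gives the maximal power of the entropy-pumping engine at given efficiency, exactly in the limits of low and high temperature and within 18% in between.

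## I. Introduction

In Refs. [1,2], Ding, Wu and Xing developed the stochastic thermodynamics of a macrospin, using the general theory of Ref. [3]. With spin torque they found entropy pumping, an effect introduced by Kim and Qian [4]. The main result of Ref. [2] is a fluctuation theorem for the work $\mathscr W$ and the pumped entropy $\mathscr S_{\rm P}$, which implies
$$\langle e^{-\beta\mathscr W-\mathscr S_{\rm P}}\rangle=e^{-\beta\Delta F}.\tag{1.1}$$
The magnet can therefore extract work from a single bath. Equation (1.1) sets no limit on this work unless the spin current is bounded, and the performance of the engine was left open.

Other fluctuation theorems for macrospins appear in Refs. [5–7]. It is known that different time reversals of a diffusion give different theorems [8], and that rotating a driving field can give a continuous family of them [9]. We use both ideas. Trade-offs between currents and dissipation were obtained from the Cauchy–Schwarz inequality in Refs. [10,11], and for feedback cooling in Ref. [12].

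In the present work we determine how far Eq. (1.1) can be improved. The main result is the necessary and sufficient condition (4.4). It shows that an improvement requires one more observable, the contraction of phase space by damping. For a macrospin this observable is controlled by the magnetic field alone, so the resulting bounds hold for arbitrarily strong spin currents.

Section II sets up the dynamics and its path probabilities. Section III derives the sharpened second law and the power–efficiency bound. Section IV derives the fluctuation relations and proves their optimality, and Sec. V concludes.

## II. The stochastic Landau-Lifshitz-Slonczewski equation

Consider $N$ unit spins $\boldsymbol m=(\boldsymbol m_1,\dots,\boldsymbol m_N)$ at temperature $T=1/\beta$. They feel a tangent force $\boldsymbol f=-\nabla\mathscr E+\boldsymbol f^{\rm nc}$, where $\nabla$ acts on the product of spheres. The energy $\mathscr E$ and the nonconservative part $\boldsymbol f^{\rm nc}$ are smooth in $\boldsymbol m$ and piecewise smooth in time, and $\mathscr E$ is continuous. The Itô equation is
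$$d\boldsymbol m_k=(\eta\boldsymbol f_k-\gamma_0\,\boldsymbol m_k\times\boldsymbol f_k-2\eta T\boldsymbol m_k)\,dt+\sqrt{2\eta T}\,\boldsymbol m_k\times d\boldsymbol W_k,\tag{2.1}$$
with $\eta,\gamma_0>0$. The *macrospin* of Ref. [2] has $N=1$, $\mathscr E=-\boldsymbol m\cdot\boldsymbol H$ and $\boldsymbol f^{\rm nc}=\boldsymbol m\times\boldsymbol P$. A moment of length $m$ is reduced to unit length by $(\boldsymbol H,\boldsymbol P,\gamma_0)\to(m\boldsymbol H,m^2\boldsymbol P,\gamma_0/m)$.

The map $\boldsymbol f_k\mapsto\boldsymbol m_k\times\boldsymbol f_k$ rotates tangent vectors by a right angle, so we write it as multiplication by $i$. Dot products remain real, and $|\xi\boldsymbol f|=|\xi||\boldsymbol f|$ for complex $\xi$. We define
$$\zeta=\eta-i\gamma_0,\quad r=|\zeta|,\quad \alpha=\frac{\eta}{\gamma_0},\quad \kappa=\frac{r-\eta}{r+\eta},\quad D=\eta T.\tag{2.2}$$
Equation (2.1) is then a diffusion with drift $\zeta\boldsymbol f$:
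$$\partial_tp=D\nabla^2p-\nabla\cdot(p\,\zeta\boldsymbol f).\tag{2.3}$$

Let $a=-\nabla\cdot\boldsymbol f$ and $b=\nabla\cdot(i\boldsymbol f)$, so that $-\nabla\cdot(\xi\boldsymbol f)={\rm Re}[\xi(a+ib)]$. Along a trajectory of duration $\tau$ we define
$$\mathscr Q=-\int\boldsymbol f\circ d\boldsymbol m,\quad \mathscr W=\Delta\mathscr E-\mathscr Q,\quad \mathscr S_{\rm P}=\gamma_0\int b\,dt,\quad \mathscr A=\eta\int a\,dt,\tag{2.4}$$
where $\circ$ is the Stratonovich product.

For the macrospin, $\boldsymbol f=\nabla(\boldsymbol m\cdot\boldsymbol H)+i\nabla(\boldsymbol m\cdot\boldsymbol P)$, so $a=2\boldsymbol m\cdot\boldsymbol H$ and $b=2\boldsymbol m\cdot\boldsymbol P$. Thus $\mathscr Q$, $\mathscr W$ and $\mathscr S_{\rm P}$ are the absorbed heat, work and pumped entropy of Ref. [2].

The additional quantity $\mathscr A$ is the *contraction due to damping*. If $\boldsymbol f^{\rm nc}$ is divergence-free, then $a=\nabla^2\mathscr E$ does not involve the torque at all. This covers $g(\boldsymbol m\cdot\boldsymbol P)\,\boldsymbol m\times\boldsymbol P$ with any angular factor $g$.

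### A. Detailed balance

We compare the dynamics with auxiliary diffusions of drift $\xi\boldsymbol f$, where $\xi$ is any complex number. Introduce
$$\mathscr C=\mathscr Q+i\int(i\boldsymbol f)\circ d\boldsymbol m,\qquad \mathscr Z=\frac{\mathscr A}{\eta}+i\frac{\mathscr S_{\rm P}}{\gamma_0},\qquad \Phi=\frac1{4D}\int|\boldsymbol f|^2dt.\tag{2.5}$$
By Girsanov's theorem, the path probability $p_\xi$, conditioned on its starting point, has the following density relative to free diffusion:
$$\exp\Big\{\frac1{2D}\int\xi\boldsymbol f\circ d\boldsymbol m-\frac12\int\nabla\cdot(\xi\boldsymbol f)\,dt-|\xi|^2\Phi\Big\}
=\exp\Big\{\tfrac12{\rm Re}[\xi(\mathscr Z-\mathscr C/D)]-|\xi|^2\Phi\Big\}.$$

Let $\tilde p_\xi$ be the conditional probability of the reversed path $\boldsymbol m(\tau-t)$ under the drift $\xi\boldsymbol f_{\tau-t}$. Free diffusion is reversible with respect to the uniform measure, and Stratonovich integrals are odd under reversal. Hence $\tilde p_\xi$ has the same density with $\mathscr C\to-\mathscr C$. Taking ratios,
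$$\Sigma^+_\xi\equiv\log\frac{p_\zeta}{p_\xi}=\tfrac12{\rm Re}\big[(\zeta-\xi)(\mathscr Z-\mathscr C/D)\big]+(|\xi|^2-r^2)\Phi,\tag{2.6}$$
$$\Sigma^-_\xi\equiv\log\frac{p_\zeta}{\tilde p_\xi}=\tfrac12{\rm Re}\big[(\zeta-\xi)\mathscr Z-(\zeta+\xi)\mathscr C/D\big]+(|\xi|^2-r^2)\Phi.\tag{2.7}$$
For $\xi=\bar\zeta$, Eq. (2.7) gives $-\beta\mathscr Q+\mathscr S_{\rm P}$, which is the local detailed balance relation of Ref. [2]. The term in $\Phi$ cancels on the whole circle $|\xi|=r$.

### B. Collinear states

One family of macrospin states will show that our bounds are sharp. Take $\boldsymbol H=H\hat{\boldsymbol z}$ and $\boldsymbol P=P\hat{\boldsymbol z}$, so that $\boldsymbol f=(H+iP)\nabla m_z$, and take $p\propto e^{xm_z}$. Then
$$\langle m_z\rangle=L(x)\equiv\coth x-1/x,\qquad c\equiv\langle|\nabla m_z|^2\rangle=2L(x)/x>0.$$
With the Fisher information $I=\langle|\nabla\log p|^2\rangle$, we have
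$$I=x^2c,\quad\langle|\boldsymbol f|^2\rangle=(H^2+P^2)c,\quad\langle a\rangle=Hxc,\quad\langle b\rangle=Pxc.\tag{2.8}$$

The field $i\nabla m_z$ is divergence-free and tangent to the level sets of $m_z$. A drift $v\nabla m_z$ with complex $v$ therefore has such a steady state, with parameter and mean work rate
$$x={\rm Re}\,v/D,\qquad \dot W=Pc\;{\rm Im}\,v.\tag{2.9}$$
The physical drift has $v=v_0\equiv(\eta H+\gamma_0P)+i(\eta P-\gamma_0H)$.

## III. Stochastic thermodynamics

Let $Q$, $S_{\rm P}$ and $A$ be the averages of $\mathscr Q$, $\mathscr S_{\rm P}$ and $\mathscr A$, and let $S$ be the Gibbs–Shannon entropy. Equations (2.3) and (2.4) give
$$\dot A-\beta\dot Q=\eta\beta\langle|\boldsymbol f|^2\rangle,\qquad \dot A+\dot S+\dot S_{\rm P}=DI.\tag{3.1}$$
Integration by parts gives $\langle\boldsymbol f\cdot\nabla\log p\rangle=\langle a\rangle$ and $\langle i\boldsymbol f\cdot\nabla\log p\rangle=-\langle b\rangle$. The fields $\boldsymbol f$ and $i\boldsymbol f$ are orthogonal and have equal norms, so Bessel's inequality yields
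$$I\,\langle|\boldsymbol f|^2\rangle\ge\langle a\rangle^2+\langle b\rangle^2.\tag{3.2}$$

The product of the two nonnegative rates in Eq. (3.1) is thus at least $\dot A^2+\alpha^2\dot S_{\rm P}^2$. Such an inequality defines a convex cone, so it survives integration over time. For every protocol and initial state we obtain *the sharpened second law*
$$\boxed{(A+\Delta S+S_{\rm P})(A-\beta Q)\ \ge\ A^2+\alpha^2S_{\rm P}^2.}\tag{3.3}$$
By Eq. (2.8), every collinear steady state attains equality, at every temperature.

The two factors in Eq. (3.3) add up to $2A+S^{\rm tot}$, where $S^{\rm tot}=\Delta S-\beta Q+S_{\rm P}$. Hence
$$S^{\rm tot}\ge2\Big(\sqrt{A^2+\alpha^2S_{\rm P}^2}-A\Big).\tag{3.4}$$
This strengthens the law $S^{\rm tot}\ge0$ of Ref. [2]: at nonzero damping, pumping entropy always produces entropy. When $S_{\rm P}=0$, Eq. (3.3) reduces to the inequality of Dechant and Sasa between system and medium entropy (Sec. IV of Ref. [11]). The term $\alpha^2S_{\rm P}^2$ comes from the second projection in Eq. (3.2).

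### A. Power and efficiency

Consider a cycle that restores both $\mathscr E$ and $p$ and delivers power $\Pi=Q/\tau>0$. Its efficiency is $\varepsilon=\beta Q/S_{\rm P}$, and the ordinary second law gives $0<\varepsilon\le1$. With $\Delta S=0$, Eq. (3.3) becomes
$$S_{\rm P}\le A\,\frac{1-\varepsilon}{\alpha^2+\varepsilon},\qquad \Pi\le\frac{TA}{\tau}\,\frac{\varepsilon(1-\varepsilon)}{\alpha^2+\varepsilon}.\tag{3.5}$$
Put $\varepsilon_*=\eta/(r+\eta)$. The identity $\varepsilon(1-\varepsilon)-\kappa(\alpha^2+\varepsilon)=-(\varepsilon-\varepsilon_*)^2$ shows that the last fraction has maximum $\kappa$, reached at $\varepsilon_*$.

Now take a macrospin with $|\boldsymbol H_t|\le H$ and any divergence-free torque. Then $A\le2\eta H\tau$, so
$$\Pi\le2\eta TH\kappa.\tag{3.6}$$

To refine this bound at finite temperature, we use two inequalities for $M=|\langle\boldsymbol m\rangle|$:
$$I\ge\frac{4M^2}{1-M^2},\qquad I\ge6M^2.\tag{3.7}$$
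For the first, choose the $z$ axis along $\langle\boldsymbol m\rangle$. Apply the Cauchy–Schwarz inequality to $\langle\nabla m_z\cdot\nabla\log p\rangle=2M$, using $\langle|\nabla m_z|^2\rangle\le1-M^2$.

For the second, the logarithmic Sobolev inequality on the unit sphere [13] states that the entropy of $p$ relative to the uniform density is at most $I/4$. For every $u$, this relative entropy is at least $uM-\log(\sinh u/u)\ge uM-u^2/6$. Taking $u=3M$ gives the claim.

Let $\phi(M)$ be the larger of the two bounds in Eq. (3.7). It is convex and increasing. Define
$$\bar M=\frac{A}{2\eta H\tau},\qquad x=\beta H\,\frac{1+\alpha^2}{\alpha^2+\varepsilon}.\tag{3.8}$$
The number $\bar M$ is positive and does not exceed the time average of $M$. Jensen's inequality, Eq. (3.1) and Eq. (3.5) then give
$$D\tau\phi(\bar M)\le D\int I\,dt=A+S_{\rm P}\le2D\tau x\bar M.$$
Solving for $\bar M$,
$$\bar M\le U(x)\equiv\frac{x}{1+\max(2,\sqrt{1+x^2})}.\tag{3.9}$$

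Conversely, take the collinear steady state with $P=\alpha H(1-\varepsilon)/(\alpha^2+\varepsilon)$. By Eqs. (2.8) and (2.9), it has efficiency $\varepsilon$, parameter $x$ as in Eq. (3.8), and $\bar M=L(x)$. It also saturates Eq. (3.5). *The supremum $\Pi_{\max}(\varepsilon)$ of the power over all cycles, including time-dependent and noncollinear ones, therefore satisfies*
$$\boxed{L(x)\ \le\ \frac{\Pi_{\max}(\varepsilon)}{2\eta TH}\,\frac{\alpha^2+\varepsilon}{\varepsilon(1-\varepsilon)}\ \le\ U(x).}\tag{3.10}$$

Both sides behave as $x/3$ for small $x$, and as $1-1/x+O(x^{-2})$ for large $x$. In particular, Eq. (3.6) is attained as $T\to0$. Amos's bound $L(x)\ge x/(1+\sqrt{4+x^2})$ [14] gives a lower bound on $L/U$ that is smallest at $x=\sqrt3$. Hence
$$L(x)/U(x)\ge3/(1+\sqrt7)>0.82.$$
At every temperature, damping and efficiency, the static collinear engine delivers more than 82% of the largest possible power.

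## IV. Fluctuation theorem

Let the forward process start from a smooth positive density $p$. Let $q$ be another such density, and put
$$\Delta\mathscr S=\log\frac{p(\boldsymbol m(0))}{q(\boldsymbol m(\tau))}.$$
If $q$ is the actual final density, this is the stochastic change of system entropy. Normalization of the auxiliary path probabilities gives, for every complex $\xi$,
$$\langle e^{-\Sigma^+_\xi}\rangle=1,\qquad\langle e^{-\Sigma^-_\xi-\Delta\mathscr S}\rangle=1.\tag{4.1}$$

For each angle $\theta$, define a *backward process* with initial density $q(-\boldsymbol m)$ and force $-(e^{i\theta}\boldsymbol f_{\tau-t})(-\boldsymbol m)$. For the macrospin, its protocol is $\{-\boldsymbol H^\theta_{\tau-t},\boldsymbol P^\theta_{\tau-t}\}$, where
$$\boldsymbol H^\theta=\boldsymbol H\cos\theta-\boldsymbol P\sin\theta,\qquad \boldsymbol P^\theta=\boldsymbol H\sin\theta+\boldsymbol P\cos\theta.$$

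The inversion $\boldsymbol m\to-\boldsymbol m$ is an isometry that turns $i$ into $-i$. The backward trajectory $-\boldsymbol m(\tau-t)$ thus has conditional probability $\tilde p_\xi$, with $\xi=\bar\zeta e^{i\theta}$. Its observables, evaluated with the backward force, are $-\overline{e^{i\theta}\mathscr C}$, $\overline{e^{i\theta}\mathscr Z}$ and $-\Delta\mathscr S$.

Since $|\xi|=r$, the quantity $\Sigma_\theta=\Sigma^-_\xi+\Delta\mathscr S$ depends only on $\mathscr C$, $\mathscr Z$ and $\Delta\mathscr S$. Summing over trajectories at fixed values of these three gives *a circle of fluctuation theorems*:
$$p_{\rm F}(\mathscr C,\mathscr Z,\Delta\mathscr S)\,e^{-\Sigma_\theta}=p^\theta_{\rm B}\big(-\overline{e^{i\theta}\mathscr C},\ \overline{e^{i\theta}\mathscr Z},\ -\Delta\mathscr S\big).\tag{4.2}$$
For $\theta=0$ and equilibrium $p$ and $q$, we have $\Sigma_0=\beta(\mathscr W-\Delta F)+\mathscr S_{\rm P}$. Integrating out the other variables recovers the theorem of Ref. [2].

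### A. The complete set of exponential inequalities

We now ask for which real exponents $(\lambda,s,y,\mu)$ the inequality
$$G\equiv\big\langle\exp\big(\lambda\beta\mathscr Q-s\Delta\mathscr S-y\mathscr A-\mu\mathscr S_{\rm P}\big)\big\rangle\le1\tag{4.3}$$
is universally true. The answer is the same for all $N$ and $T$.

*Equation (4.3) holds for all protocols, durations and densities $p,q$ if and only if*
$$\boxed{\begin{gathered}0\le\lambda\le1,\qquad0\le s\le1,\\ \eta^2(s+\lambda-2s\lambda-y)^2+\gamma_0^2(s-\mu)^2\ \le\ 4\eta^2s(1-s)\lambda(1-\lambda).\end{gathered}}\tag{4.4}$$
*The condition remains necessary if $q$ is the actual final density and only static collinear protocols are allowed.*

**Sufficiency.** First take $0<s<1$, and choose $\xi_\pm$ by
$$(1-s)\xi_+=\eta(1-\lambda-y)-i\gamma_0(1-\mu),\qquad s\xi_-=\eta(\lambda-y)+i\gamma_0\mu.\tag{4.5}$$
Let $K$ be the left side minus the right side of the last inequality in Eq. (4.4). Direct expansion gives
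$$\begin{aligned}\zeta-(1-s)\xi_++s\xi_-&=2\eta\lambda,\\ \zeta-(1-s)\xi_+-s\xi_-&=2(\eta y-i\gamma_0\mu),\\ (1-s)|\xi_+|^2+s|\xi_-|^2-r^2&=K/[s(1-s)].\end{aligned}\tag{4.6}$$
By Eqs. (2.6) and (2.7), these three combinations fix the coefficients of $\mathscr C$, $\mathscr Z$ and $\Phi$ in
$$(1-s)\Sigma^+_{\xi_+}+s(\Sigma^-_{\xi_-}+\Delta\mathscr S)=-\lambda\beta\mathscr Q+s\Delta\mathscr S+y\mathscr A+\mu\mathscr S_{\rm P}+\frac{K\Phi}{s(1-s)}.$$
Since $K\le0$ and $\Phi\ge0$, Hölder's inequality and Eq. (4.1) give
$$G\le\big\langle e^{-\Sigma^+_{\xi_+}}\big\rangle^{1-s}\big\langle e^{-\Sigma^-_{\xi_-}-\Delta\mathscr S}\big\rangle^s=1.$$

If $s=0$, Eq. (4.4) forces $y=\lambda$ and $\mu=0$. We then use the first identity in Eq. (4.1) with $\xi=\eta(1-2\lambda)-i\gamma_0$. If $s=1$, it forces $y=1-\lambda$ and $\mu=1$, and we use the second identity with $\xi=\eta(2\lambda-1)+i\gamma_0$. In both cases $|\xi|\le r$, so the term in $\Phi$ can again be dropped.

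**Necessity.** Take a static force and $q=p$. The Feynman–Kac formula gives $G(\tau)=\int p^{1-s}e^{\tau\mathcal L}p^s$, where
$$\mathcal L=D(\nabla-\lambda\beta\boldsymbol f)^2+\zeta\boldsymbol f\cdot(\nabla-\lambda\beta\boldsymbol f)-y\eta a-\mu\gamma_0b.$$
Thus $G(0)=1$, and integration by parts yields
$$G'(0)=-Ds(1-s)I-\eta\beta\lambda(1-\lambda)\langle|\boldsymbol f|^2\rangle+\eta(s+\lambda-2s\lambda-y)\langle a\rangle+\gamma_0(s-\mu)\langle b\rangle.\tag{4.7}$$
Using the actual final density for $q$ adds $s\int\partial_tp=0$, which changes nothing.

Put one spin in a collinear state, and leave any others free and uniformly distributed. By Eq. (2.8),
$$\frac{G'(0)}{c}=-Ds(1-s)x^2-\eta\beta\lambda(1-\lambda)(H^2+P^2)+x\big[\eta(s+\lambda-2s\lambda-y)H+\gamma_0(s-\mu)P\big].\tag{4.8}$$
Equation (4.3) requires this quadratic form to be nonpositive for all real $x$, $H$ and $P$. That is exactly condition (4.4), and the proof is complete.

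**Special cases.** The set (4.4) is convex, by Hölder's inequality applied to Eq. (4.3). Equality for all protocols requires the form (4.8) to vanish identically, which happens at exactly four points. At each of them $s\in\{0,1\}$ and $|\xi|=r$, so equality does hold. One point is the origin, and the others give
$$\langle e^{\beta\mathscr Q-\Delta\mathscr S-\mathscr S_{\rm P}}\rangle=\langle e^{\beta\mathscr Q-\mathscr A}\rangle=\langle e^{-\Delta\mathscr S-\mathscr A-\mathscr S_{\rm P}}\rangle=1.\tag{4.9}$$
The first contains Eq. (1.1). The second is the magnetic analogue of the heat identity of Rosinberg, Tarjus and Munakata [15]. The third is the phase-space contraction identity, of the type treated in Ref. [8].

All four points have $\mu=s$. No point of the set (4.4) with $\mu\ne s$ can be reached by interpolating between these equalities.

For $y=0$, the last inequality in Eq. (4.4) reduces to $\eta^2(s-\lambda)^2+\gamma_0^2(s-\mu)^2\le0$. Without $\mathscr A$, therefore, the only universal inequalities of the form (4.3) are those already implied by Ref. [2].

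### B. Fluctuations of the work alone

The pumped entropy drops out when $\mu=0$. For $0<\lambda<1$, choose
$$y=y(\lambda)\equiv\frac{(r-\eta)\lambda}{r+\eta-2\eta\lambda},\qquad s=\frac{\eta}{r}(\lambda-y).\tag{4.10}$$
Then $0<s<\lambda$, and Eq. (4.5) gives $\xi_-=r$. The condition $|\xi_+|=r$ reads $r(\lambda-y)=\eta(\lambda+y-2\lambda y)$, which holds by Eq. (4.10). Hence $K=0$ and Eq. (4.3) applies.

Let $Z_t(\beta)=\int e^{-\beta\mathscr E_t}$, $\beta_1=\beta(1-\lambda)/(1-s)$ and $\beta_2=\beta\lambda/s$. We use Eq. (4.3) with $p\propto e^{-\beta_1\mathscr E_0}$ and $q\propto e^{-\beta_2\mathscr E_\tau}$. The starting point then carries the weight $p^{1-s}\propto e^{-\beta\mathscr E_0}e^{\lambda\beta\mathscr E_0}$, and the end point carries $q^s\propto e^{-\lambda\beta\mathscr E_\tau}$. By the first law, the result is a statement about the process started in equilibrium:
$$\langle e^{-\lambda\beta\mathscr W-y(\lambda)\mathscr A}\rangle\le\mathcal N\equiv\frac{Z_0(\beta_1)^{1-s}Z_\tau(\beta_2)^s}{Z_0(\beta)}.\tag{4.11}$$
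For any interacting system with divergence-free torques, $\mathscr A\le\eta\int\max_{\boldsymbol m}\nabla^2\mathscr E_t\,dt$. Equation (4.11) then bounds the work in terms of the energy function only.

Now take a macrospin with $|\boldsymbol H_t|\le H$ and $|\boldsymbol H_0|=|\boldsymbol H_\tau|=h$. Its partition function is
$$Z(\beta)=4\pi e^{\beta h}\,\frac{1-e^{-2\beta h}}{2\beta h},$$
and $(1-s)\beta_1+s\beta_2=\beta$. The estimate $Z(\beta_j)\le4\pi e^{\beta_jh}$ gives $\mathcal N\le1+2\beta H$. Concavity of $\log(1-e^{-2\beta h})$ in $\beta$ gives
$$\log\mathcal N\le(1-s)\log\frac{1-s}{1-\lambda}+s\log\frac s\lambda\le-\log(1-\lambda).$$
(If $h=0$, then $\mathcal N=1$.) We also have $\mathscr A\le2\eta H\tau$, and the endpoints $\lambda=0,1$ follow by continuity. *For every divergence-free torque, however strong, and for $0\le\lambda\le1$,*
$$\boxed{\langle e^{-\lambda\beta\mathscr W}\rangle\le\min\Big\{\frac1{1-\lambda},\,1+2\beta H\Big\}\,\exp\Big[\frac{2\eta(r-\eta)H\tau\,\lambda}{r+\eta-2\eta\lambda}\Big].}\tag{4.12}$$
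The exponential is the generating function of a compound Poisson process. It describes packets of work arriving at rate $(r-\eta)H$, with exponentially distributed sizes of mean $2\eta T/(r+\eta)$.

Markov's inequality, optimized over $\lambda\in[0,1]$, gives
$${\rm Prob}(-\beta\mathscr W\ge w\tau)\le(1+2\beta H)\,e^{-\tau R_H(w)},\tag{4.13}$$
where
$$R_H(w)=\begin{cases}0,&w\le2\eta H\kappa,\\[2pt] \Big(\sqrt{(r+\eta)w/2\eta}-\sqrt{(r-\eta)H}\Big)^2,&2\eta H\kappa\le w\le2\eta H/\kappa,\\[2pt] w-2\eta H,&w\ge2\eta H/\kappa.\end{cases}\tag{4.14}$$

### C. Verification of optimality

We construct protocols that approach Eq. (4.13). Take static collinear fields with $H,P>0$, and an auxiliary process with drift $\xi\boldsymbol f=v\nabla m_z$, where $v_1\equiv{\rm Re}\,v>0$.

Under the auxiliary process, $-\Sigma^+_\xi$ is a martingale plus $|\xi-\zeta|^2\Phi$. The martingale parts of $\Sigma^+_\xi$ and $\mathscr W$ have variance $O(\tau)$. Ergodicity and Eq. (2.9) therefore give, in probability,
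$$-\frac{\beta\mathscr W}{\tau}\to w=-\frac{2\eta P\,{\rm Im}\,v}{v_1}L(x),\qquad-\frac{\Sigma^+_\xi}{\tau}\to\sigma=\frac{|v-v_0|^2}{2v_1}L(x),\tag{4.15}$$
with $x=v_1/D$. Restrict the relation $p_\zeta=e^{\Sigma^+_\xi}p_\xi$ to these typical trajectories. For every $w'<w$, the physical process then obeys
$${\rm Prob}(-\beta\mathscr W\ge w'\tau)\ge e^{-\sigma\tau-o(\tau)}.\tag{4.16}$$

Put $\ell=L(rH/\eta T)$. For $\sqrt\kappa\le P/H\le1/\sqrt\kappa$, choose $v=r(H-iP)$. Equation (4.15) gives
$$w=\frac{2\eta\ell P^2}{H},\qquad\sigma=\frac\ell H\Big(\sqrt{r+\eta}\,P-\sqrt{r-\eta}\,H\Big)^2=R_{\ell H}(w).$$
This covers $2\eta\ell H\kappa\le w\le2\eta\ell H/\kappa$. Since $\sigma=0$ at the lower end, it also covers all smaller $w$.

For $P/H\ge1/\sqrt\kappa$, choose $\xi=-\eta-i\gamma_0$. Then $v=(\gamma_0P-\eta H)-i(\eta P+\gamma_0H)$ and $v_1\ge rH$. Equation (4.15) gives
$$\sigma=w-2\eta HL(x)\le w-2\eta\ell H.$$
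As $P$ increases, $w$ runs continuously from $2\eta\ell H/\kappa$ to infinity, so $\sigma\le R_{\ell H}(w)$ on this range too.

Let $R^*(w)$ be any limit point, as $\tau\to\infty$, of $-\tau^{-1}\log\sup{\rm Prob}(-\beta\mathscr W\ge w\tau)$. The supremum runs over all protocols allowed in Eq. (4.12). Equations (4.13) and (4.16), with the continuity of $R$, prove that for every $w$
$$\boxed{R_H(w)\le R^*(w)\le R_{\ell H}(w),\qquad1-\frac{\eta T}{rH}\le\ell<1.}\tag{4.17}$$
The whole function (4.14) is thus optimal as $T\to0$. For $\alpha=0.01$ and $\beta H=40$, the fields entering the two sides of Eq. (4.17) differ by at most $0.025\%$.

## V. Conclusion

The fluctuation theorem of Ref. [2] is one member of the circle (4.2). Its Jarzynski equality is one vertex of the convex body (4.4), which contains every universal inequality of the form (4.3) and no others. This classification and the sharpened second law (3.3) are optimal at every temperature. They also show that a bounded magnetic field limits both the mean and the large fluctuations of the extracted work, whatever the spin current.

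At finite temperature, the optimal power and the optimal tail exponent are bracketed by Eqs. (3.10) and (4.17) rather than computed exactly. Whether static collinear driving is exactly optimal there remains open. We have used the definitions of work and heat of Ref. [2], which do not count the cost of maintaining the spin current.
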